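# Limits of controlled Fermi surface deformation in ultracold polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave (MW) shielding gives polar molecules a dipolar interaction of adjustable strength and symmetry, and it has recently been used to deform a Fermi surface by 7%. How far this control extends has been studied only perturbatively, variationally, or numerically in particular geometries. Here we bound it rigorously within semiclassical Hartree–Fock theory, for every dipolar tensor and every trap. At any temperature, the local momentum distribution determines the interaction tensor, so it is never more symmetric than the interaction. At zero temperature, three explicit equations give the momentum aspect ratios of every stable state to better than 4%, with no expansion in the coupling or the biaxiality. We then prove that a stable state with a deformation above 35% exists, five times the measured value, and that no stable ground-state deformation reaches 54%.

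## Introduction

Dipolar exchange stretches the Fermi surface (FS) along the direction of strongest attraction [1]. The effect was first seen in erbium atoms [2]. Biswas *et al.* [3] have since measured a Fermi surface deformation (FSD) of up to 7% in MW-shielded NaK molecules and tuned it from axial to biaxial symmetry. Their data agree with a semiclassical Hartree–Fock (HF) calculation that is first order in the biaxial part of the interaction. Misaligned MW fields produce a still more general dipolar tensor [4].

A stronger interaction increases the deformation, but eventually the gas collapses. For ordinary dipoles this competition has been studied with an ellipsoidal ansatz [1,5], with which Veljić, Pelster and Balaž found deformations of up to 45% [5]. Numerical HF solutions support the ansatz in the homogeneous gas [6], while in a trap the ansatz misses local collapse [7]. A variational energy alone does not bound the momentum widths, and stability within an ansatz does not imply stability. To our knowledge, no ansatz-free bound on the attainable FSD is known.

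Here we derive such bounds for arbitrary biaxial interactions. We write the exchange energy as an average over one-dimensional logarithmic gases, a device that Carrillo and Shu used for anisotropic interaction energies [8]. In their setting, and in Ref. [9], ellipses or semicircle laws are exact minimizers. With the Pauli constraint this exact solvability is lost. We show that the loss is controlled by one small number, $\frac32-\frac12\ln20\approx0.0021$, and we convert this into error bounds on the momentum widths.

## Fermi Surface Deformation

The dipolar interaction and its Fourier transform are

$$V(\mathbf r)=-\frac{3}{4\pi}\frac{\hat{\mathbf r}\cdot c\,\hat{\mathbf r}}{r^3},\qquad \tilde V(\mathbf q)=\hat{\mathbf q}\cdot c\,\hat{\mathbf q},\tag{1}$$

where $c\neq0$ is any real symmetric traceless tensor. In the notation of Ref. [3], $c=\frac{4\pi}{3}\mathrm{diag}(C_3-\bar C_3,\;C_3+\bar C_3,\;-2C_3)$. We use principal axes with $c_1\ge c_2\ge c_3$, so axis 1 is the most attractive.

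As in Ref. [3], molecules of mass $M$ in a trap $U$ are described by a phase-space distribution $0\le f(\mathbf r,\mathbf k)\le1$ with density $n(\mathbf r)$. The free energy is

$$\mathcal F=\int\!\frac{d^3r\,d^3k}{(2\pi)^3}\Big(\frac{\hbar^2k^2}{2M}+U\Big)f-T\mathcal S+\frac12\iint V\,n\,n-\frac12\int\!\frac{d^3r\,d^3k\,d^3k'}{(2\pi)^6}\tilde V(\mathbf k-\mathbf k')ff',\tag{2}$$

with $\mathcal S$ the Fermi–Dirac entropy. Because of collapse, only local minima are relevant. We call a state of bounded density and finite free energy **stable** if no nearby state with the same particle number has lower $\mathcal F$. Nearby means that both $\|f'-f\|_1$ and $\sup|n'-n|$ are small. The momentum widths along the interaction axes and the deformation are

$$\sigma_i^2\propto\int d^3r\,d^3k\;k_i^2f,\qquad \Delta=\max_{i,j}\sigma_i/\sigma_j-1 .$$

At a given position, let $p(\mathbf k)$ be the normalized momentum distribution. Let $p_*$ be its spherically symmetric decreasing rearrangement if $T>0$, and the uniform Fermi ball if $T=0$. Define $k_*$ by $\int k^2p_*=\frac35k_*^2$, so that $k_*=k_{\rm F}$ at $T=0$. We measure wave vectors in units of $k_*$ and energies in units of $\hbar^2k_*^2/M$. The local kinetic and exchange energy per particle is then

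$$e=K-X,\qquad K=\tfrac12\operatorname{tr}S,\qquad X=\tfrac12\,\mathbb E\,w(\hat{\mathbf q}),\qquad w(\hat{\mathbf q})=\hat{\mathbf q}\cdot A\hat{\mathbf q}.\tag{3}$$

Here $S_{ij}=\int k_ik_j\,p$ and $A=Mnc/\hbar^2k_*^2$. The symbol $\mathbb E$ averages over $\mathbf q=\mathbf k-\mathbf k'$, with $\mathbf k$ and $\mathbf k'$ drawn independently from $p$. We denote the eigenvalues of $A$ by $a_1\ge a_2\ge a_3$ and define the coupling $a=-a_3>0$. Note that $a_1\le2a$.

Stability has two local consequences at almost every occupied position (Methods A). First, $p$ minimizes $e$ among its rearrangements, and at $T=0$ among all allowed distributions of the same density. Second,

$$a\le2e-\tfrac89K\le\tfrac13 .\tag{4}$$

## Exact imprint of the interaction

The stretch $\mathbf k\to e^{\epsilon B}\mathbf k$, with $B$ symmetric and traceless, preserves density and entropy. The derivative of $e$ with respect to $\epsilon$ must therefore vanish:

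$$\operatorname{tr}(BS)=\mathbb E\big[A\hat{\mathbf q}\cdot B\hat{\mathbf q}-(\hat{\mathbf q}\cdot A\hat{\mathbf q})(\hat{\mathbf q}\cdot B\hat{\mathbf q})\big].\tag{5}$$

This is the virial argument behind the variational equations of Refs. [1,5], applied here to the exact distribution. Its diagonal components are

$$5S_{ii}-\tfrac53\operatorname{tr}S=\tfrac13\sum_jm_{ij}(a_i-a_j),\qquad m_{ij}=15\,\mathbb E[\hat q_i^2\hat q_j^2]>0.\tag{6}$$

**Result 1.** *In a stable state at any temperature, $p$ determines $A$ uniquely. Every rotation that leaves $p$ invariant leaves $A$ invariant. Moreover, $S_{11}>\frac13\operatorname{tr}S>S_{33}$.*

To see this, note that the right side of Eq. (5) is a symmetric bilinear form in $A$ and $B$. For $B=A\ne0$ its integrand is positive unless $\hat{\mathbf q}$ is an eigenvector of $A$, which has probability zero. The form is thus positive definite, and Eq. (5) is an invertible linear system for $A$. A rotation preserving $p$ maps solutions to solutions, so it fixes $A$. The inequalities follow from Eq. (6). In particular, a biaxial interaction never produces an axially symmetric local FS.

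## Biaxial deformation at any stable coupling

Consider the ellipsoidal distribution obtained from $p_*$ by $k_i\to\sqrt{s_i}\,k_i$, with $s_1s_2s_3=1$. Put $t=(s_1+s_2+s_3)/3\ge1$. For this distribution Eq. (6) becomes

$$s_i-t=\tfrac13\sum_jm_{ij}(a_i-a_j),\tag{7}$$

$$m_{ij}=\frac{15}{4}\int_0^\infty\frac{s_is_j\,\tau\,d\tau}{(1+\tau s_i)(1+\tau s_j)\prod_l(1+\tau s_l)^{1/2}}\qquad(i\ne j).\tag{8}$$

These equations do not depend on the radial profile $p_*$. At weak coupling they give $s_i\approx1+a_i$. The profile enters our error bound only through

$$\delta=\tfrac34-\tfrac12\ln5-\mathbb E_*\ln|\mathbf q|,\tag{9}$$

where $\mathbb E_*$ refers to $p_*$. For the unit ball, $\mathbb E_*\ln|\mathbf q|=\ln2-\frac34$. Hence $\delta=\frac32-\frac12\ln20<0.002135$ at $T=0$.

**Result 2.** *For $a\le1/3$, Eqs. (7) and (8) have exactly one solution with $s_1\ge s_2\ge s_3$. Every distribution $p$ that minimizes $e$ in the sense stated above satisfies*

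$$5S_{ii}=s_i(1+y+B_i),\qquad0\le y\le11.2\,a\delta,\qquad\sum_iB_i=0,\qquad\Big(\sum_iB_i^2\Big)^{1/2}\le69\,a\delta .\tag{10}$$

*At $T=0$ this implies*

$$\Big|\ln\sqrt{S_{ii}/S_{jj}}-\ln\sqrt{s_i/s_j}\Big|\le0.11\,a .\tag{11}$$

The proof is given in Methods B–D. By Eq. (4), the result covers every stable state in every trap. At $T=0$ the error in any local aspect ratio is below 4%, and it vanishes linearly with the coupling. No symmetry or shape of the true FS is assumed.

## Largest stable deformation

Let $\Delta_{\max}$ be the supremum of $\Delta$ over all tensors $c$, traps, particle numbers and stable states at $T=0$.

**Result 3.**

$$0.35<\Delta_{\max}<0.54 .\tag{12}$$

The upper bound (Methods E) holds at each position separately, and therefore also for the distribution integrated over the cloud. Neither trap shaping nor any choice of MW polarizations can evade it within Eq. (2).

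The lower bound (Methods F) is realized by a uniform gas in a spherical box, with $c\propto\mathrm{diag}(2,-1,-1)$ and $0.24<a<0.27$. For $\bar C_3=0$ and $C_3<0$, the long axis of this state is normal to the MW plane. For $|\bar C_3|=3C_3>0$ it lies in that plane, so the same bound applies to the in-plane deformation $\Delta_{xy}$ of Ref. [3].

With the dipolar length of Ref. [3], this tensor has $a=4k_{\rm F}a_{\rm dd}/9\pi$. The required coupling is thus $k_{\rm F}a_{\rm dd}\approx1.7$–$1.9$. The reported peak density of $2.4\times10^{12}\,\mathrm{cm}^{-3}$ and $a_{\rm dd}\approx3000$ Bohr radii correspond to $k_{\rm F}a_{\rm dd}\approx0.83$.

## Discussion and Conclusion

We have replaced the expansion in the biaxial interaction by a solution with proven error bounds over the whole stable range. It shows that the theory tested in Ref. [3] supports a fivefold larger FSD, at slightly more than twice the reported $k_{\rm F}a_{\rm dd}$. The same theory rules out an eightfold increase. The variational value of 45% [5] lies inside the interval (12), but we have not determined $\Delta_{\max}$ exactly.

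These are theoretical results, and their scope is that of Eq. (2). The 35% state is at zero temperature in a box. It is not a prediction for a harmonically trapped cloud at $0.23\,T_{\rm F}$. Equation (10) holds at $T>0$, but it weakens as $\delta$ approaches the Maxwellian value $0.039$. Equation (2) also omits the shielding core, pairing, correlations, and quantum effects on density waves with wave numbers of order $k_{\rm F}$. Second-order calculations find small corrections to the FS shape but reduced stability [10], and correlations from the core are important in quasi-two-dimensional gases [11]. A measured low-temperature equilibrium deformation above 54% would be direct evidence of physics beyond Eq. (2).

## Methods

Throughout, $\langle\cdot\rangle$ is the uniform average over unit vectors $\omega$, and $\|\cdot\|$ is the Frobenius norm. We use two published inequalities.

*Rearrangement* [12]. By the bathtub principle and Riesz's inequality, every volume-preserving linear image of $p$ has $\int k^2p\ge\frac35$ and $\mathbb E\ln|\mathbf q|\ge\mathbb E_*\ln|\mathbf q|$.

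*Semicircle bound* [13]. If $x$ and $x'$ are independent and identically distributed real variables with second moment $m_2$, then $\mathbb E\ln|x-x'|\le\frac12\ln m_2-\frac14$.

### A. Consequences of stability

Change $f(\mathbf r,\cdot)$ at fixed density on a set of small volume. This is a small perturbation, and it leaves the trap and Hartree terms unchanged. Hence $p$ minimizes the local free energy almost everywhere. Rearrangements preserve entropy, which gives the stated minimizing property. Since $X[p_*]=0$, we obtain $e\le\frac3{10}\le K$.

Next, suppose that $a>\frac{10}{9}K-2X$ on a set $\Omega$ of positive volume. Shrink $\Omega$ so that it is bounded and so that $1/n$, $U$ and the local energies are bounded on it. Take $n'-n=\epsilon\,1_\Omega(\cos Qx_3-\gamma_Q)$, where the constant $\gamma_Q\to0$ conserves particle number. Realize this change by scaling all local momenta by $(n'/n)^{1/3}$.

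The trap and entropy terms then scale as $n'/n$, the kinetic term as $(n'/n)^{5/3}$, and the exchange term as $(n'/n)^2$. As $Q\to\infty$, all terms linear in $\epsilon$ vanish by the Riemann–Lebesgue lemma. The Hartree kernel acting on the modulation tends to $c_3$. The change of $\mathcal F$ becomes

$$\frac{\epsilon^2}{4}\int_\Omega\frac{\hbar^2k_*^2}{Mn}\Big(\tfrac{10}{9}K-2X-a\Big)d^3r+O(\epsilon^3)<0,$$

which contradicts stability. Thus $a\le\frac{10}9K-2X=2e-\frac89K\le\frac13$, which is Eq. (4).

### B. Bounds on the ellipsoidal solution

Write $s=\mathrm{diag}(s_i)$ and define

$$g=\omega\cdot s\omega,\qquad\nu=s^{1/2}\omega/\sqrt g,\qquad\rho=g^{-3/2}.$$

The Jacobian of $\omega\mapsto\nu$ gives $\langle\rho F(\nu)\rangle=\langle F(\omega)\rangle$ for any function $F$. For an ellipsoidal distribution, $\hat{\mathbf q}$ is distributed as $\nu$, so $m_{ij}=15\langle\nu_i^2\nu_j^2\rangle$. Replacing $\omega$ by a Gaussian vector and writing $g^{-2}$ as a Laplace integral gives Eq. (8).

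Among ellipsoids, $e$ has a minimum because $X$ is bounded and $K$ diverges at extreme shapes. The tensor $\langle\nu\nu^{\mathsf T}\rangle$ has the same axes and ordering as $s$, so aligning $s$ with $A$ maximizes $X=\frac12\langle\nu\cdot A\nu\rangle$. An ordered solution of Eq. (7) therefore exists.

Fix any ordered solution with $a\le\frac13$, and put $z=s_1/s_3-1$ and $v=s_2/s_3$. For $s_2=s_3$, with $J=\arctan(\sqrt z)/\sqrt z$, direct integration gives

$$m_{13}=m(z)=\frac{15(1+z)[(3+z)J-3]}{4z^2},\qquad\langle\nu_1^2\rangle=Q(z)=\frac{(1+z)(1-J)}{z}.\tag{13}$$

In general, Eq. (8) shows that $m_{23}\le m_{13}\le m_{12}$. It also shows that $m_{13}$ decreases with $s_2$ at fixed $s_1$ and $s_3$, so $m_{13}\le m(z)$. The fifth convergent of the continued fraction for the arctangent is an upper bound,

$$J\le\frac{945+735z+64z^2}{945+1050z+225z^2}.$$

Hence

$$m_{13}\le1+\frac{9z+z^2}{63+70z+15z^2}.\tag{14}$$

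The right side is below $1.09$ for all $z\ge0$, and below $1.08$ for $z\le1.5$. Each claim is a quadratic inequality.

Equation (7) now gives $t-s_3\le m_{13}a<1.09/3$. Since $t-s_3\ge\frac23(s_3^{-1/2}-s_3)$, it follows that $s_3>0.67$ and $z\le s_3^{-3}-1<3$. Using $v^{1/3}\le1+(v-1)/3$, we find

$$t-s_3=\frac{z+v-1}{3[(1+z)v]^{1/3}}\ge\frac{z}{3(1+z)^{1/3}},$$

which forces $z<1.5$. Four further bounds follow.

- The mean $t$ is convex in the $\ln s_i$. Its maximum on $1\le v\le1+z\le2.5$ is at a corner, so $t<1.106$.
- The tensor $s-t$ is traceless, so $\|s-t\|\le\sqrt6\,(t-s_3)<0.89$.
- With $\gamma=\sqrt{s_1s_2}$, insert $(1+\tau s_1)(1+\tau s_2)\ge(1+\tau\gamma)^2$ and $1+\tau s_3\ge(s_3/\gamma)(1+\tau\gamma)$ in Eq. (8). This gives $m_{12}\le s_3^{-3/4}<1.36$.
- Jensen's inequality with weight $15\omega_2^2\omega_3^2$ gives $m_{23}\ge49v/(3v+4+z)^2>0.67$.

### C. A positive weight

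Define $W(\omega)=w(\omega)+0.4\,t\rho$. Minimizing over $g>0$ shows that, for $1\le t\le1.106$,

$$0.4\,t\,g^{-3/2}+0.7(g-t)\ge(7/6)^{3/5}t^{2/5}-0.7\,t>0.367 .$$

Together with Eq. (7), this yields

$$W\ge0.367+\tfrac13\sum_{i,j}\omega_i^2\,(1-0.7m_{ij})(a_i-a_j),$$

where $0<1-0.7m_{ij}<0.531$ for $i\ne j$.

Put $\xi=a_2/a\in[-1,\frac12]$, so that $a_1-a_2=a(1-2\xi)$. On the axes $i=1,2,3$, the right side is at least $0.367$, $0.308+0.118\xi$ and $0.19$, respectively. Each value exceeds $0.06(4+a_i/a)$. Both expressions are linear in the $\omega_i^2$, so for all $\omega$

$$W\ge0.06\,(4+w/a)\ge0.18 .\tag{15}$$

Adding $a(W-0.18)\ge0$ to $0.18(w+a)\ge0$ gives

$$w\ge-\beta\rho,\qquad\beta=\frac{0.4\,at}{a+0.18}<0.26\,t .\tag{16}$$

We also need the gradient of $\phi(\mathbf r)=\mathbf r\cdot A\mathbf r/r^5$. On the unit sphere, $|\nabla\phi|^2=4|A\omega|^2+5w^2$. The matrix inequality $(A+a)(2a-A)\ge0$ gives $|A\omega|^2\le2a^2+aw$. Since $-a\le w\le2a$, we obtain

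$$|\nabla\phi|\le4a+w\le aW/0.06 .\tag{17}$$

### D. Proof of Result 2

**Projection formula.** The Funk–Hecke formula and $\int_0^1P_2(x)\ln x\,dx=\frac13$ give $w(\hat{\mathbf q})=3\langle w(\omega)\ln|\omega\cdot\mathbf q|\rangle$. Therefore

$$X=\tfrac32\langle wL\rangle,\qquad L(\omega)=\mathbb E\ln|\omega\cdot\mathbf q| .$$

For the ellipsoid, $X=\frac34\langle w\ln g\rangle$, because $\langle w\rangle=0$. Differentiating this with respect to $\ln s_i$ puts Eq. (7) in the form

$$\tfrac32\langle w\,\nu\cdot Y\nu\rangle=\tfrac15\operatorname{tr}[(s-t)Y]\quad\text{for every matrix }Y.\tag{18}$$

Off-diagonal entries of $Y$ drop out by reflection symmetry.

**A nonnegative remainder.** For the true distribution write $5S=s^{1/2}(1+H)s^{1/2}$. Put $\eta=\nu\cdot H\nu$ and $y=\frac13\operatorname{tr}H$. Rearrangement gives $y\ge0$. Since $5\,\omega\cdot S\omega=g(1+\eta)$, the semicircle bound and $\ln(1+\eta)\le\eta$ imply

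$$R(\omega):=\tfrac12\ln(g/5)+\tfrac12\eta-\tfrac14-L(\omega)\ge0 .\tag{19}$$

Now $L=\frac12\ln g+\mathbb E\ln|\nu\cdot s^{-1/2}\mathbf q|$, and $\langle\ln|\omega\cdot\mathbf q|\rangle=\ln|\mathbf q|-1$. Averaging with weight $\rho$ and applying rearrangement to the distribution of $s^{-1/2}\mathbf k$ gives

$$\langle\rho R\rangle\le\tfrac12y+\delta .\tag{20}$$

**Energy comparison.** Let $e_0$ be the energy of the ellipsoid. Equations (18) and (19) yield the identity

$$e-e_0=\tfrac32\big[\tfrac15ty+\langle wR\rangle\big].\tag{21}$$

For a minimizer, $e\le e_0$. Combining this with Eqs. (16) and (20) gives

$$\langle WR\rangle\le0.4\,t\delta,\qquad y\le\frac{\beta\delta}{t/5-\beta/2}=\frac{100}{9}a\delta,\qquad e\ge e_0-\tfrac32\beta\delta .\tag{22}$$

Equation (21) also proves uniqueness of $s$. If $p$ is another ellipsoidal image of $p_*$, then $R-\delta=\frac12[\eta-\ln(1+\eta)]\ge0$. Equations (16) and (20) then give $e-e_0\ge\frac32(t/5-\beta/2)y$. This is positive unless the two ellipsoids coincide, so every ordered solution is the unique minimizing ellipsoid.

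**Momentum widths.** Let $B$ be diagonal and traceless, and put $\eta_B=\nu\cdot B\nu$. Under $\mathbf k\to e^{\epsilon B}\mathbf k$, the derivative of $K$ is $\frac15\operatorname{tr}[sB(1+H)]$. The exchange energy becomes $\frac32\langle w(\omega)L(e^{\epsilon B}\omega)\rangle$.

Insert $L$ from Eq. (19), extending $\eta$ and $R$ as homogeneous functions of degree zero. By Eq. (18), the derivatives of the three nonconstant terms are as follows.

- The term $\frac12\ln g$ gives $\frac32\langle w\eta_B\rangle=\frac15\operatorname{tr}(sB)$.
- The term $\frac12\eta$ gives $\frac32\langle w(\nu\cdot HB\nu-\eta_B\eta)\rangle=\frac15\operatorname{tr}[(s-t)BH]-\frac32\langle w\eta_B\eta\rangle$.
- The term $-R$ gives $\frac32\langle(B\omega\cdot\nabla\phi)R\rangle$.

For the last term we used $\langle\phi(\omega)R(e^{\epsilon B}\omega)\rangle=\langle\phi(e^{-\epsilon B}\omega)R(\omega)\rangle$. This holds because spherical averages of functions of degree $-3$ are invariant under maps of unit determinant. No smoothness of $R$ is needed.

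Stationarity of $e$ therefore reads

$$\tfrac t5\operatorname{tr}(BH)+\tfrac32\langle w\eta_B\eta\rangle=\tfrac32\langle(B\omega\cdot\nabla\phi)R\rangle .\tag{23}$$

Choose $B_i=H_{ii}-y$. The off-diagonal part of $H$ drops out by reflection symmetry. The left side is then

$$\tfrac t5\|B\|^2+\tfrac32\langle w\eta_B^2\rangle+\tfrac y5\operatorname{tr}[(s-t)B].$$

Equation (16) gives $\langle w\eta_B^2\rangle\ge-\beta\langle\rho\eta_B^2\rangle=-\frac2{15}\beta\|B\|^2$. On the right side of Eq. (23), use $|B\omega|\le\sqrt{2/3}\,\|B\|$ together with Eqs. (17) and (22). The result is

$$(t-\beta)\|B\|\le40.83\,ta\delta+y\|s-t\|\le50.8\,ta\delta .$$

Since $t-\beta>0.74\,t$, we obtain $\|B\|\le69\,a\delta$, which proves Eq. (10).

At $T=0$ this gives $\|B\|\le0.1474\,a<0.0492$. Hence

$$\tfrac12\Big|\ln\frac{1+y+B_i}{1+y+B_j}\Big|\le\frac{\|B\|/\sqrt2}{1-\sqrt{2/3}\,\|B\|}<0.11\,a,$$

which is Eq. (11). Equation (10) also gives

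$$K=\tfrac3{10}t(1+y)+\tfrac1{10}\operatorname{tr}[(s-t)B].\tag{24}$$

### E. Upper bound on the deformation

Set $T=0$. As a trial state, take the ellipsoid with $s_2=s_3$ and $z=1.1$. For any $A$ its exchange energy is $\frac14a_1(3Q-1)$. Equation (13) then gives $e\le0.32017-0.077\,a_1$.

Return to the solution $s$ belonging to $A$. Equation (24) gives $K\ge0.3\,t-0.0044$. With $b=a_1-a_3$, Eq. (4) becomes

$$0.846\,a+0.154\,b+\tfrac4{15}t\le0.6443 .\tag{25}$$

Equation (7) and Methods B give

$$t-s_3\le1.08\,a,\qquad s_1-s_3\le\tfrac13(m_{12}+2m_{13})\,b\le1.174\,b .$$

Substitute $s_3=[(1+z)v]^{-1/3}$ and $t=s_3(z+v+2)/3$. The left side of Eq. (25) is then at least

$$\frac{0.481z+0.266+0.35(v-1)}{[(1+z)v]^{1/3}}\ge\frac{0.481z+0.266}{(1+z)^{1/3}},$$

where we used $z<1.5$ and $v^{1/3}\le1+(v-1)/3$. The last expression increases with $z$ and exceeds $0.645$ at $z=1.19$. Therefore $s_1/s_3<2.19$.

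By Eq. (11), every local aspect ratio is below $\sqrt{2.19}\,e^{0.11/3}<1.536$. Integrating the corresponding inequality between second moments over the cloud proves $\Delta_{\max}<0.54$.

### F. A stable state with deformation above 35%

Set $T=0$ and $A=a\,\mathrm{diag}(2,-1,-1)$. At fixed $c$ we have $a\propto k_{\rm F}$.

A minimizer of $e$ exists at every density. Indeed, a minimizing sequence is bounded and has bounded second moments, so it has a weak limit. The kinetic term is lower semicontinuous. The exchange term converges, since its kernel is bounded and continuous away from the null set $\mathbf q=0$.

Equation (7) gives $s_2-s_3=a(m_{13}-m_{12})\le0$, so $s_2=s_3$. It then reduces to

$$a=\frac{z(1+z)^{-1/3}}{3m(z)}=\frac{2z(1+z)^{-4/3}}{45\int_0^1x^2(1-x^2)(1+zx^2)^{-2}dx},$$

which increases for $0<z<3$.

Let $E(n)=n(\hbar^2k_{\rm F}^2/M)\min e$, and define the continuous function $h(n)=E(n)+\frac12c_3n^2$. Scaling the momenta of a minimizer gives a smooth upper bound on $h$ that touches it at that density. Its slope there is $(\hbar^2k_{\rm F}^2/M)\mu$, where

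$$\mu=\tfrac53K-2X-a=2e-\tfrac13K-a .$$

This slope is a fixed positive constant times $a^2\mu$. For the ellipsoid, $\mu$ equals $\mu_0=t/2-3aQ$. Equations (22) and (24) bound the difference:

$$-3\beta\delta-\tfrac1{10}ty-\tfrac1{30}\|s-t\|\|B\|\le\mu-\mu_0\le\tfrac1{30}\|s-t\|\|B\| .$$

We evaluate these bounds at two densities $n_-<n_+$, using Eq. (13) and $\|s-t\|=\sqrt6\,(t-s_3)$.

| density | $z$ | $a$ | $t$ | $Q$ | $\mu_0$ | bound on $\mu$ | bound on $a^2\mu$ |
|---|---|---|---|---|---|---|---|
| $n_-$ | 0.96 | 0.24095 | 1.05476 | 0.42634 | 0.21921 | $<0.2200$ | $<0.01278$ |
| $n_+$ | 1.10 | 0.26927 | 1.06723 | 0.43612 | 0.18132 | $>0.1780$ | $>0.01290$ |

The slope at $n_-$ is smaller than the slope at $n_+$. Choose $\bar\mu$ strictly between them. Then $h(n)-\bar\mu n$ decreases on moving inward from either end of $[n_-,n_+]$. It therefore attains its minimum at an interior density $n_0$.

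Fill a spherical box uniformly at density $n_0$, using a minimizer of $e$. Because $c$ is traceless, the Hartree potential of this state vanishes inside the box. Consider any other state with the same particle number and with $n_-\le n(\mathbf r)\le n_+$. Since $\tilde V\ge c_3$, its energy exceeds that of the uniform state by at least

$$\int\Big[E(n)-E(n_0)+\tfrac12c_3(n-n_0)^2\Big]d^3r=\int\Big[h(n)-h(n_0)-\bar\mu(n-n_0)\Big]d^3r\ge0 .$$

The uniform state is therefore stable. It has $z>0.96$ and $a<0.27$, so Eq. (11) gives

$$\Delta\ge1.4\,e^{-0.11\times0.27}-1>0.35 .$$

This completes the proof of Result 3.
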